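\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{esint}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A covering proof of dyadic domination]{A covering proof of dyadic domination for the maximal truncations and the $q$-variation of singular integrals}
\author{Claude}
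\date{Autonomous unpublished manuscript}


\begin{abstract}
The maximal truncation of a Calder\'on--Zygmund operator with a Dini kernel is bounded pointwise by $3^d$ positive dyadic operators. We prove this by the selection rule of Vitali's covering lemma: every cube has a good subset, and a cube is kept if its good subset misses those of the larger cubes already kept. The resulting family is sparse by definition, and each truncation is a finite telescoping sum along it. No prior bound for the maximal truncation is needed. The same proof covers the smooth $q$-variation.
\end{abstract}

\maketitle

\section{Introduction}

Hyt\"onen's $A_2$ theorem \cite{Hyt} states that every Calder\'on--Zygmund operator satisfies
\begin{equation}\label{eq:A2}
  \Norm{Tf}{L^2(w)}\lesssim [w]_{A_2}\Norm{f}{L^2(w)}.
\end{equation}
Random dyadic systems were removed from its proof by Hyt\"onen, Lacey and P\'erez \cite{HLP}; see also Lerner \cite{Ler:simple}. The main theorem of \cite{HLP} says that, for a kernel with a Dini modulus of continuity $\omega$ and a function $f$ supported in a cube $Q_0$, the maximal truncation obeys
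\begin{equation}\label{eq:HLP}
  1_{Q_0}T_*f\lesssim Mf+\sum_{u\in\{0,\frac13,\frac23\}^d}\sum_{k=0}^\infty\omega(2^{-k})S^u_k\abs{f},
\end{equation}
where $S^u_k$ is a positive dyadic shift of complexity $k$. The proof there rests on Lerner's local oscillation formula \cite{Ler:formula}.

It is now known that the terms with $k=0$ suffice. Conde-Alonso--Rey \cite{CR} and Lerner--Nazarov \cite{LN} obtained such bounds under a logarithmic Dini condition, and Lacey \cite{Lacey} under the Dini condition itself. Lacey's argument was quantified by Hyt\"onen--Roncal--Tapiola \cite{HRT}, and shortened by Lerner \cite{Ler:pointwise} and then by Lerner--Ombrosi \cite{LO}. The last of these proofs is the simplest that we know of, and its scheme remains in use \cite{DP,Ler:onesided,LLO}; other schemes are surveyed in \cite{BC}. One takes an exceptional set of relative measure at most $2^{-d-2}$ in a cube and makes a Calder\'on--Zygmund decomposition of its indicator. One checks that the stopping cubes have small total measure, that they cover almost all of the exceptional set, and that each of them contains a point outside two exceptional sets. This gives a recursive inequality, which is iterated infinitely often. In order to treat $T_*$ in this way, one also supplies a weak-type bound for $T_*$.

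The purpose of this paper is to show that the stopping construction, together with the three verifications and the passage to the limit, can be left out. A family of cubes is sparse when its members have large, pairwise disjoint subsets. Now every cube $Q$ comes with a natural large subset $E(Q)$, on which $T(1_{3Q}f)$ and $M(1_{3Q}f)$ are controlled by the average of $\abs{f}$ on $3Q$. So we choose a maximal disjoint subfamily of these sets, larger cubes first. Disjointness is sparseness. Maximality is domination: every $E(Q)$ meets the set $E(R)$ of a chosen cube $R\supseteq Q$, and one common point controls the part of the singular integral between the scales of $Q$ and $R$.

The only results quoted in the domination argument are the classical weak $(1,1)$ inequalities for $M$ and for $T$ itself, and they are used once, to see that $\abs{E(Q)}\geq\frac12\abs{Q}$. We need no bound for $T_*$ or for a grand maximal truncation, and the conclusion holds at every point of $Q_0$.

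Section~\ref{sec:max} contains the proof of \eqref{eq:HLP}, in the stronger form with $k=0$ only. Section~\ref{sec:var} obtains the second domination theorem of \cite{HLP}, on the $q$-variation, by replacing the absolute value with a seminorm. The weighted estimates are recorded in Section~\ref{sec:weights}.

We should be clear about what is borrowed. The results are known, and the contribution is the proof. The sets $E(Q)$, and the use of a point that is good for two nested cubes, come from Lerner--Ombrosi \cite[Section 2]{LO}, which is the closest earlier work. Evaluation at such a point goes back to the proof of Cotlar's inequality \cite[Chapter~I, \S7]{Stein}, as does Lemma~\ref{lem:kernel}. That the triples of dyadic cubes fall into $3^d$ dyadic systems is the three lattice theorem of \cite{LN}. What we have not found in the literature is the construction of the sparse family by Vitali's rule applied to the sets $E(Q)$, and the resulting finite telescoping from small scales to large ones.

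\section{Dyadic domination of maximal truncations}\label{sec:max}

An $\omega$-Calder\'on--Zygmund operator is a bounded linear operator $T$ on $L^2(\R^d)$ such that, for compactly supported $g$,
\begin{equation}\label{eq:rep}
  Tg(x)=\int K(x,y)g(y)\ud y\qquad\text{for a.e. }x\notin\supp g,
\end{equation}
where $\abs{K(x,y)}\lesssim\abs{x-y}^{-d}$ and, whenever $\abs{x-y}>2\abs{x-x'}$,
\begin{equation*}
  \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\lesssim\omega\Big(\frac{\abs{x-x'}}{\abs{x-y}}\Big)\frac{1}{\abs{x-y}^d}.
\end{equation*}
Here $\omega$ is non-decreasing with $\omega(1)>0$, and we assume the Dini condition
\begin{equation}\label{eq:Dini}
  \int_0^1\omega(t)\frac{\ud t}{t}<\infty,\qquad\text{equivalently,}\qquad\sum_{k=1}^\infty\omega(2^{-k})<\infty.
\end{equation}
Let $M$ be the uncentred maximal operator over cubes. By classical theory \cite[Chapter~I, \S\S3 and 5]{Stein}, $T$ extends linearly to $L^1$, with \eqref{eq:rep} still valid, and
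\begin{equation}\label{eq:weak}
  \Norm{Tg}{L^{1,\infty}}+\Norm{Mg}{L^{1,\infty}}\lesssim\Norm{g}{L^1}.
\end{equation}
Implied constants may depend on $d$, $\omega$ and the constants of $T$, but never on functions or cubes. We write
\begin{equation*}
  T_\epsilon f(x):=\int_{\abs{x-y}\geq\epsilon}K(x,y)f(y)\ud y,\qquad T_*f(x):=\sup_{\epsilon>0}\abs{T_\epsilon f(x)}.
\end{equation*}

The shifted dyadic systems are
\begin{equation*}
  \mathscr{D}^u:=\{2^{-j}([0,1)^d+m+(-1)^ju):j\in\Z,\ m\in\Z^d\},\qquad u\in\{0,\tfrac13,\tfrac23\}^d.
\end{equation*}
A family $\mathscr{P}\subset\mathscr{D}^u$ is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_P\subset P$, $P\in\mathscr{P}$, with $\abs{E_P}\geq\eta\abs{P}$. We then call
\begin{equation*}
  Sg:=\sum_{P\in\mathscr{P}}1_P\fint_P g
\end{equation*}
an \emph{$\eta$-sparse operator} on $\mathscr{D}^u$. It is a positive dyadic shift of complexity zero. It is bounded on $L^p$ for $1<p<\infty$ by the usual estimate, for $g,h\geq0$,
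\begin{equation*}
  \int h\cdot Sg\leq\frac1\eta\sum_{P\in\mathscr{P}}\abs{E_P}\fint_P h\fint_P g\leq\frac1\eta\int Mh\cdot Mg.
\end{equation*}

\begin{theorem}\label{thm:max}
Suppose that $T$ is an $\omega$-Calder\'on--Zygmund operator with \eqref{eq:Dini}, and that $f\in L^1$ is supported in a cube $Q_0$. There are $\frac12 3^{-d}$-sparse operators $S^u$ on $\mathscr{D}^u$, depending on $T$, $f$ and $Q_0$, such that at every point
\begin{equation*}
  1_{Q_0}T_*f\lesssim\sum_{u\in\{0,\frac13,\frac23\}^d}S^u\abs{f}.
\end{equation*}
\end{theorem}

This contains \eqref{eq:HLP}: take $S^u_0:=S^u$ and $S^u_k:=0$ for $k\geq1$.\footnote{The statement in the 2012 preprint of \cite{HLP} has $\{0,\frac12,\frac13\}^d$, a misprint for the set $\{0,\frac13,\frac23\}^d$ used in its proof.} The smoothness of the kernel enters the proof through the following standard estimate.

\begin{lemma}\label{lem:kernel}
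If $Q$ is a cube, $x,z\in Q$, $\frac12\ell(Q)\leq\epsilon\leq\ell(Q)$ and $g\in L^1$, then
\begin{equation*}
  \Babs{T_\epsilon g(x)-\int_{(3Q)^c}K(z,y)g(y)\ud y}\lesssim Mg(z).
\end{equation*}
\end{lemma}

\begin{proof}
Let $B_k$ be the closed ball with centre $z$ and radius $2^{k+1}\diam Q$, so that $B(x,\epsilon)\subset 3Q\subset B_0$. In both integrals the kernel is evaluated at points at least $\frac12\ell(Q)$ apart, so the part of each over $B_0$ is $\lesssim\fint_{B_0}\abs{g}$. Both integrals include all of $B_0^c$, and for $y\in B_k\setminus B_{k-1}$, $k\geq 1$, we have $\abs{K(x,y)-K(z,y)}\lesssim\omega(2^{-k})/\abs{B_k}$. The left side is therefore at most a constant times
\begin{equation*}
  \fint_{B_0}\abs{g}+\sum_{k=1}^\infty\omega(2^{-k})\fint_{B_k}\abs{g}\lesssim Mg(z).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Fix $L=\frac13 2^N>\diam Q_0$ with $N\in\Z$. Let $\mathscr{Q}$ consist of the cubes $\frac13 2^{-j}([0,1)^d+n)$, $j\in\Z$, $n\in\Z^d$, of side-length at most $L$. Any two of them are nested or disjoint. Put
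\begin{equation*}
  f_Q:=1_{3Q}f,\qquad a_Q:=\fint_{3Q}\abs{f}.
\end{equation*}
As $\mathscr{Q}$ is countable, \eqref{eq:rep} provides a null set $Z$ such that, for all $Q\subseteq R$ in $\mathscr{Q}$,
\begin{equation}\label{eq:diff}
  Tf_R(z)-Tf_Q(z)=\int_{(3Q)^c}K(z,y)f_R(y)\ud y,\qquad z\in Q\setminus Z.
\end{equation}

\emph{Selection.} Since $\Norm{f_Q}{L^1}=3^d\abs{Q}a_Q$, by \eqref{eq:weak} there is a constant $A$ for which all the sets
\begin{equation*}
  E(Q):=\{z\in Q\setminus Z:\abs{Tf_Q(z)}+Mf_Q(z)\leq Aa_Q\}
\end{equation*}
satisfy $\abs{E(Q)}\geq\frac12\abs{Q}$. Go through the generations of $\mathscr{Q}$ from the largest cubes down, and put $Q$ into $\mathscr{S}$ if $E(Q)$ is disjoint from $E(R)$ for every $R\supsetneq Q$ already in $\mathscr{S}$. Then
\begin{enumerate}
  \item[(a)] the sets $E(R)$, $R\in\mathscr{S}$, are pairwise disjoint;
  \item[(b)] each $Q\in\mathscr{Q}$ lies in some $R\in\mathscr{S}$ with $E(Q)\cap E(R)\neq\varnothing$.
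\end{enumerate}
In (b) we take $R=Q$ if $Q$ was selected, and otherwise a cube that caused its rejection.

\emph{Domination.} Fix $x\in Q_0$. We claim that for each $\epsilon\in(0,L)$ there is an $R\in\mathscr{S}$ with
\begin{equation}\label{eq:step}
  x\in R,\qquad\ell(R)>\epsilon,\qquad\abs{T_\epsilon f(x)-T_{\ell(R)}f(x)}\lesssim a_R.
\end{equation}
Let $Q\in\mathscr{Q}$ be the cube with $x\in Q$ and $\frac12\ell(Q)\leq\epsilon<\ell(Q)$. Take $R$ from (b) and a point $z\in E(Q)\cap E(R)$. Since $z\in E(Q)$ and $3Q\subset 3R$, we have $\abs{Tf_Q(z)}\leq Aa_Q\leq A\,Mf_R(z)$. Hence Lemma~\ref{lem:kernel}, \eqref{eq:diff} and $z\in E(R)$ give
\begin{equation*}
  \abs{T_\epsilon f_R(x)}\lesssim\abs{Tf_R(z)-Tf_Q(z)}+Mf_R(z)\lesssim\abs{Tf_R(z)}+Mf_R(z)\lesssim a_R.
\end{equation*}
Also $\abs{T_{\ell(R)}f_R(x)}\lesssim a_R$ by the size of the kernel. The difference in \eqref{eq:step} only involves the values of $f$ on $B(x,\ell(R))\subset 3R$, where $f=f_R$, so the claim follows.

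Now apply \eqref{eq:step} to $\epsilon$, then to $\ell(R)$ in place of $\epsilon$, and so on. The side-lengths increase strictly, so the cubes are distinct and we reach $L$ after finitely many steps. Since $T_\epsilon f(x)=0$ for all $\epsilon\geq L$, adding up the steps yields
\begin{equation}\label{eq:final}
  \abs{T_\epsilon f(x)}\lesssim\sum_{R\in\mathscr{S}}a_R1_R(x)\leq\sum_{R\in\mathscr{S}}1_{3R}(x)\fint_{3R}\abs{f}\qquad\text{for all }\epsilon>0.
\end{equation}

The right side already has the required form. Indeed, $3R=2^{-j}([0,1)^d+v)$ for some $v\in\frac13\Z^d$, and $v=m+(-1)^ju$ for unique $m\in\Z^d$ and $u\in\{0,\frac13,\frac23\}^d$. Thus each $3R$ belongs to exactly one $\mathscr{D}^u$. By (a), the sets $E(R)$ show that $\{3R:R\in\mathscr{S}\}\cap\mathscr{D}^u$ is $\frac12 3^{-d}$-sparse.
\end{proof}

\begin{remark}
In \cite{LO}, a point that is good for two cubes is found by adding the measures of the bad sets, which therefore have to be small. Here it is supplied by the selection rule, and the derivation of \eqref{eq:final} only requires the sets $E(Q)$ to be non-empty. Their measure enters only into the sparseness constant. In particular, a bound $\abs{E(Q)}\geq\eta\abs{Q}$ with any fixed $\eta>0$, however small, would serve equally well.
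\end{remark}

\section{Dyadic domination of variation operators}\label{sec:var}

Fix $q\in[1,\infty)$ and a smooth function $\phi$ with $1_{B(0,1)^c}\leq\phi\leq 1_{B(0,\frac12)^c}$, on which the constants may now depend. For a family of numbers $\vec{y}=\{y_\delta\}_{\delta>0}$, consider the seminorm
\begin{equation*}
  \Norm{\vec{y}}{V^q}:=\sup_{n\geq1}\ \sup_{0<\delta_0<\dots<\delta_n}\Big(\sum_{i=1}^n\abs{y_{\delta_i}-y_{\delta_{i-1}}}^q\Big)^{1/q}.
\end{equation*}
Allowing infinite sequences does not change the supremum. With integrals taken componentwise, define
\begin{equation*}
  \vec{K}(x,y):=\Big\{\phi\Big(\frac{x-y}{\delta}\Big)K(x,y)\Big\}_{\delta>0},\qquad
  \vec{T}f(x):=\int\vec{K}(x,y)f(y)\ud y.
\end{equation*}
The smooth $q$-variation of $T$ is $V_q^\phi Tf(x):=\Norm{\vec{T}f(x)}{V^q}$.

\begin{theorem}\label{thm:var}
In the situation of Theorem~\ref{thm:max}, assume also that
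\begin{equation}\label{eq:weakVar}
  \Norm{V_q^\phi Tg}{L^{1,\infty}}\lesssim\Norm{g}{L^1}\qquad\text{for all }g\in L^1.
\end{equation}
Then there are $\frac12 3^{-d}$-sparse operators $S^u$ on $\mathscr{D}^u$ such that at every point
\begin{equation*}
  1_{Q_0}V_q^\phi Tf\lesssim\sum_{u\in\{0,\frac13,\frac23\}^d}S^u\abs{f}.
\end{equation*}
\end{theorem}

\begin{remark}
The hypothesis \eqref{eq:weakVar} is the one made in \cite{HLP}, where the conclusion has the right side of \eqref{eq:HLP}. Examples with $q>2$ come from the work of Campbell et al.\ \cite{CJRW}. Sparse bounds for the variation of sharp truncations, which we do not treat, are due to de Fran\c{c}a Silva and Zorin-Kranich \cite{FZ}.
\end{remark}

We only have to check that $\vec{K}$ obeys the kernel bounds in $V^q$. As in \cite{HLP}, this is done by differentiating with respect to the truncation parameter.

\begin{lemma}\label{lem:vec}
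We have $\Norm{\vec{K}(x,y)}{V^q}\lesssim\abs{x-y}^{-d}$ and, if $t:=\abs{x-x'}/\abs{x-y}<\frac12$,
\begin{equation*}
  \Norm{\vec{K}(x,y)-\vec{K}(x',y)}{V^q}\lesssim\frac{\omega(t)+t}{\abs{x-y}^d}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Phi(v):=\{\phi(v/\delta)\}_{\delta>0}$, $v:=x-y$ and $v':=x'-y$, so that $\abs{v'}>\frac12\abs{v}$. The $V^q$ seminorm is at most the total variation, which we compute in the variable $s=1/\delta$. Since $\nabla\phi$ is bounded, Lipschitz, and zero outside the unit ball,
\begin{equation*}
\begin{split}
  \Norm{\Phi(v)}{V^q}&\leq\int_0^{1/\abs{v}}\abs{v\cdot\nabla\phi(sv)}\ud s\lesssim 1,\\
  \Norm{\Phi(v)-\Phi(v')}{V^q}&\leq\int_0^{2/\abs{v}}\abs{v\cdot\nabla\phi(sv)-v'\cdot\nabla\phi(sv')}\ud s\\
  &\lesssim\int_0^{2/\abs{v}}\abs{v-v'}(1+s\abs{v})\ud s\lesssim t.
\end{split}
\end{equation*}
Both assertions now follow from $\vec{K}(x,y)=\Phi(v)K(x,y)$ and
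\begin{equation*}
  \vec{K}(x,y)-\vec{K}(x',y)=[\Phi(v)-\Phi(v')]K(x,y)+\Phi(v')[K(x,y)-K(x',y)].\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The proofs of Lemma~\ref{lem:kernel} and Theorem~\ref{thm:max} use three facts about the operator: the size and Dini smoothness of its kernel in the first variable, its weak $(1,1)$ bound, and the identity \eqref{eq:diff}. For $\vec{T}$, the first is Lemma~\ref{lem:vec}, the second is \eqref{eq:weakVar}, and the third holds at every point, since each component is an absolutely convergent integral. Of the absolute value they use only the properties of a seminorm, including the triangle inequality for integrals; for $V^q$ this is Minkowski's inequality on each finite sequence. With $\Norm{\cdot}{V^q}$ in place of $\abs{\cdot}$, the estimate \eqref{eq:final} thus becomes
\begin{equation*}
  \BNorm{\int_{\abs{x-y}\geq\epsilon}\vec{K}(x,y)f(y)\ud y}{V^q}\lesssim\sum_{u}S^u\abs{f}(x),\qquad x\in Q_0,\quad\epsilon>0,
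\end{equation*}
with $S^u$ independent of $x$ and $\epsilon$. Given $\delta_0<\dots<\delta_n$, take $\epsilon=\frac12\delta_0$. As $\phi$ vanishes on $B(0,\frac12)$, the components $\delta_0,\dots,\delta_n$ of the integral agree with those of $\vec{T}f(x)$. The supremum over all such sequences gives the theorem.
\end{proof}

\section{The resulting weighted inequalities}\label{sec:weights}

For completeness, we indicate how the known weighted bounds follow. Write
\begin{equation*}
  [w,\sigma]_{A_p}:=\sup_Q\Big(\fint_Q w\Big)\Big(\fint_Q\sigma\Big)^{p-1},\qquad
  [w]_{A_\infty}:=\sup_Q\frac{1}{w(Q)}\int_Q M(1_Qw),
\end{equation*}
and $[w]_{A_p}:=[w,w^{1-p'}]_{A_p}$. Only the case of complexity zero of the Hyt\"onen--Lacey estimate for positive shifts is needed.

\begin{proposition}[\cite{HL}]\label{prop:HL}
If $S$ is an $\eta$-sparse operator, $1<p<\infty$ and $w,\sigma\in A_\infty$, then
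\begin{equation*}
  \Norm{S(f\sigma)}{L^p(w)}\leq C_{d,p,\eta}[w,\sigma]_{A_p}^{1/p}\big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\big)\Norm{f}{L^p(\sigma)}.
\end{equation*}
\end{proposition}

This yields the two corollaries of \cite{HLP}. As in \cite{Lacey}, their logarithmic Dini condition is relaxed to \eqref{eq:Dini}, because there is no sum over the complexity.

\begin{corollary}
Let $T$ be as in Theorem~\ref{thm:max}. Let $U=T_*$, or assume \eqref{eq:weakVar} and let $U=V_q^\phi T$. For $1<p<\infty$ and $w,\sigma\in A_\infty$, and with constants depending also on $p$,
\begin{equation*}
\begin{split}
  \Norm{U(f\sigma)}{L^p(w)}&\lesssim[w,\sigma]_{A_p}^{1/p}\big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\big)\Norm{f}{L^p(\sigma)},\\
  \Norm{Uf}{L^p(w)}&\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}}\Norm{f}{L^p(w)},
\end{split}
\end{equation*}
whenever the truncated integrals on the left converge absolutely.
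\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:max} or \ref{thm:var} to $1_{Q_0}f\sigma\in L^1$, and then Proposition~\ref{prop:HL}. The bound is uniform in $Q_0$, so the first estimate follows from Fatou's lemma as $Q_0$ exhausts $\R^d$. For the second, take $\sigma=w^{1-p'}$ and use the standard inequalities $[w]_{A_\infty}\lesssim[w]_{A_p}$ and $[\sigma]_{A_\infty}\lesssim[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$.
\end{proof}

\begin{remark}
For the linear $A_2$ bound, Proposition~\ref{prop:HL} can be replaced by the following argument of Cruz-Uribe, Martell and P\'erez \cite{CMP}. If $\sigma=w^{-1}$, then $\eta\abs{P}\leq\abs{E_P}\leq\sigma(E_P)^{1/2}w(E_P)^{1/2}$. Denote weighted averages by $\langle\cdot\rangle_P^\sigma$ and $\langle\cdot\rangle_P^w$, and the corresponding dyadic maximal operators by $M_\sigma$ and $M_w$. For $g,h\geq0$,
\begin{equation*}
\begin{split}
  \int S(g\sigma)hw
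  &\leq\frac{[w]_{A_2}}{\eta}\sum_{P\in\mathscr{P}}\langle g\rangle_P^\sigma\,\sigma(E_P)^{1/2}\,\langle h\rangle_P^w\,w(E_P)^{1/2}\\
  &\leq\frac{[w]_{A_2}}{\eta}\Norm{M_\sigma g}{L^2(\sigma)}\Norm{M_wh}{L^2(w)}
  \leq\frac{4[w]_{A_2}}{\eta}\Norm{g}{L^2(\sigma)}\Norm{h}{L^2(w)}
\end{split}
\end{equation*}
by the Cauchy--Schwarz and Doob inequalities.
\end{remark}

\end{document}
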